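\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\def\HF{\operatorname{HF}}
\def\HP{\operatorname{HP}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbV}{{\mathbb V}}
\newcommand{\bbW}{{\mathbb W}}
\newcommand{\bbX}{{\mathbb X}}
\newcommand{\bbY}{{\mathbb Y}}
\newcommand{\fM}{{\mathfrak M}}

\begin{document}

\title[Top K\"ahler Differentials for Fat Point Schemes]
{Top K\"ahler Differentials for Fat Point Schemes via Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an equimultiple fat point scheme in~$\bbP^n$ over a field of
characteristic zero, Kreuzer, Linh and Long showed that the module of
K\"ahler differential $(n+1)$-forms has the same Hilbert polynomial as the
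scheme whose multiplicities are smaller by one. We prove this in a few lines,
for arbitrary multiplicities, by integrating a form at each point and
interpolating the antiderivatives. We also give a short, self-contained proof
of their description of this module for equimultiple schemes supported on a
non-singular conic.
\end{abstract}

\maketitle

\section{Introduction}

In the paper \cite{KLL1}, M.~Kreuzer, T.N.K.~Linh and L.N.~Long, building on
\cite{DK} and \cite{KLL0}, investigated the modules $\Omega^m_{R_\bbW/K}$ of
K\"ahler differential $m$-forms, where $R_\bbW$ is the homogeneous coordinate
ring of a 0-dimensional scheme $\bbW\subseteq\bbP^n$ over a field~$K$ of
characteristic zero. Their main theorem on Hilbert polynomials
\cite[Thm.~8.3]{KLL1} states that
\begin{equation}\label{main}
\HP_{\Omega^{n+1}_{R_{(\nu+1)\bbX}/K}}(z)=\HP_{\nu\bbX}(z)
\end{equation}
for every finite set $\bbX$ of $K$-rational points and every $\nu\ge1$.
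In concrete terms, a form of large degree which vanishes to order~$\nu$
on~$\bbX$ lies in the ideal generated by the derivatives of the forms which
vanish to order $\nu+1$. A small case suggests how to prove this directly.

\begin{exam}
Let $\bbX\subseteq\bbP^1$ be the pair of points defined by $Q=X_1(X_1-X_0)$.
For degree reasons, $Q$ is not in the ideal generated by the derivatives
of~$Q^2$. However, in degree four we have
\[
X_0^2Q=\tfrac{\partial G}{\partial X_1}-5Q^2,
\qquad\text{where } G=\tfrac12(2X_1-X_0)Q^2 .
\]
At each of the two points, $G$ agrees up to terms of order three with the
antiderivative of $X_0^2Q$ which vanishes at that point.
\end{exam}

The purpose of this note is to show that this recipe always works. Let us
first recall the earlier proofs of~\eqref{main}. The one in~\cite{KLL1} uses
the reduced case, the agreement of ordinary and symbolic powers in large
degrees, a degree bound for generators, an induction on products of
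derivatives, and a pigeonhole argument. Starting from~\eqref{main}, further
inductions in \cite[Thm.~3.7]{KLL2} give the extension to unequal
multiplicities which was conjectured in~\cite{KLL1}.

The shortest earlier route we know is the one in
\cite[Sections~3, 5 and~7]{KLL3}. There $R_\bbW$ is embedded into $B[x_0]$,
where $B$ is the affine coordinate ring of~$\bbW$. The differential modules of
$B[x_0]$ are decomposed and are compared to those of~$R_\bbW$ by localization.
This yields
\[
\HP_{\Omega^m_{R_\bbW/K}}(z)=\dim_K\Omega^m_{B/K}+\dim_K\Omega^{m-1}_{B/K},
\]
and the right-hand side is then computed in the local rings of~$B$. That
method gives more than~\eqref{main}, since it covers every~$m$ and also large
positive characteristic. Our proof has the Chinese Remainder Theorem in common
with it. The auxiliary ring, the comparison and decomposition of differential
modules, and the local dimension count are all replaced by one antiderivative
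per point.

The note is organized as follows. Section~2 fixes the notation and proves the
two standard facts we use, namely the presentation of the top differential
module and Hermite interpolation. In Section~3 we prove~\eqref{main} for
arbitrary multiplicities (see Thm.~\ref{thm:main}). The argument needs no
induction and no case distinction, and it also yields the structure of the
module when the support lies in a hyperplane (see Cor.~\ref{cor:hyperplane}).

Section~4 is independent of Section~3. It treats the other theorem
of~\cite{KLL1} on top differentials, which concerns points on a non-singular
conic (see Thm.~\ref{thm:conic}). The original proof rests on the minimal
systems of generators found by M.V.~Catalisano~\cite{Ca}. We use products of
chords instead, whose derivatives can be read off. No result of the papers
mentioned above is used in our proofs.

\section{Notation and Basic Properties}

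Let $K$ be a field of characteristic zero, let $n\ge1$, and let
$S=K[X_0,\dots,X_n]$ be standard graded. We write
$\fM=\langle X_0,\dots,X_n\rangle$ and $\partial_i=\partial/\partial X_i$.
For a homogeneous ideal $I\subseteq\fM$, we set
\[
\partial I=\langle\,\partial_iF \mid F\in I,\ 0\le i\le n\,\rangle .
\]
By Euler's relation, the partial derivatives of any homogeneous system of
generators of~$I$ generate an ideal containing~$I$. By the product rule, this
ideal is~$\partial I$. In particular, we have $I\subseteq\partial I$.
The following presentation is also given in \cite[Cor.~2.3]{KLL1}.

\begin{lem}\label{lem:pres}
For $R=S/I$, we have $\Omega^{n+1}_{R/K}\cong(S/\partial I)(-n-1)$.
\end{lem}

\begin{proof}
The module $\Omega^1_{R/K}$ is the free $R$-module on the elements
$dX_0,\dots,dX_n$ of degree one, modulo the relations
$dF=\sum_i\partial_iF\,dX_i$ with $F\in I$ (cf.~\cite[Prop.~16.3]{Ei}).
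Hence its $(n+1)$-st exterior power is the free $R$-module on
$\omega=dX_0\wedge\cdots\wedge dX_n$, modulo the relations
$dF\wedge\bigwedge_{l\ne i}dX_l=\pm\,\partial_iF\cdot\omega$.
\end{proof}

Let $\bbX=\{P_1,\dots,P_s\}$ consist of $s$ distinct $K$-rational points
of~$\bbP^n$, with vanishing ideals $\wp_1,\dots,\wp_s$. As $K$ is infinite, we
may choose the coordinates such that $P_j=(1:p_{j1}:\dots:p_{jn})$ for
all~$j$. We call $X_0$ and $Y_i=X_i-p_{ji}X_0$, where $1\le i\le n$, the
{\bf coordinates at}~$P_j$. Since $\wp_j=\langle Y_1,\dots,Y_n\rangle$, a
polynomial lies in~$\wp_j^k$ if and only if, in these coordinates, each of its
terms has degree at least~$k$ in $Y_1,\dots,Y_n$. The product rule gives
$\partial_i(\wp_j^{k+1})\subseteq\wp_j^k$ for all $k\ge0$.

For $m_1,\dots,m_s\ge0$, the {\bf fat point scheme}
$\bbW=m_1P_1+\cdots+m_sP_s$ has the ideal
$I_\bbW=\wp_1^{m_1}\cap\cdots\cap\wp_s^{m_s}$ and the coordinate ring
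$R_\bbW=S/I_\bbW$. If all $m_j$ equal~$\nu$, we write $\bbW=\nu\bbX$.
The Hilbert function and the Hilbert polynomial of~$R_\bbW$ are denoted by
$\HF_\bbW$ and $\HP_\bbW$, and $r_\bbW\ge0$ is the first degree from which on
they agree. We need Hermite interpolation in the following form.

\begin{lem}\label{lem:hermite}
We have $\HP_\bbW(z)=\sum_{j=1}^s\binom{m_j+n-1}{n}$. For $d\ge r_\bbW$ and
$F_1,\dots,F_s\in S_d$, there exists $G\in S_d$ such that
$G-F_j\in\wp_j^{m_j}$ for $j=1,\dots,s$.
\end{lem}

\begin{proof}
Let $A=K[X_1,\dots,X_n]$, let $\mathfrak q_j\subseteq A$ be the maximal ideal
of $(p_{j1},\dots,p_{jn})$, and let $B=\prod_jA/\mathfrak q_j^{m_j}$.
Setting $X_0=1$ defines a linear map $\varrho_d:S_d\to B$ whose $j$-th
component has the kernel $(\wp_j^{m_j})_d$. So $\varrho_d$ has rank
$\HF_\bbW(d)$. The map $A\to B$ is surjective by the Chinese Remainder
Theorem, and $\dim_KB=\sum_j\binom{m_j+n-1}{n}$ is finite. Hence $\varrho_d$
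is surjective for $d\gg0$. It follows that $\HP_\bbW(z)=\dim_KB$, and then
that $\varrho_d$ is surjective for all $d\ge r_\bbW$.
\end{proof}

\section{The Hilbert Polynomial of $\Omega^{n+1}_{R_\bbW/K}$}

We can now prove the main theorem. Formula~\eqref{main} is the case
$m_1=\cdots=m_s=\nu+1$.

\begin{thm}\label{thm:main}
Let $\bbW=\sum_jm_jP_j$ be a fat point scheme in~$\bbP^n$ with
$m_1,\dots,m_s\ge1$, let $\bbY=\sum_j(m_j-1)P_j$, and let
$\bbV=\sum_j(m_j+1)P_j$. Then we have $(\partial I_\bbW)_d=(I_\bbY)_d$ for all
$d\ge r_\bbV-1$. In particular,
\[
\HP_{\Omega^{n+1}_{R_\bbW/K}}(z)=\HP_\bbY(z)=\sum_{j=1}^s\binom{m_j+n-2}{n}.
\]
\end{thm}

\begin{proof}
The product rule gives $\partial I_\bbW\subseteq I_\bbY$. Conversely, let
$F\in(I_\bbY)_d$. For each~$j$, write $F$ in the coordinates at~$P_j$, in
which $\partial_n=\partial/\partial Y_n$, and integrate term by term with
respect to~$Y_n$. Every term gains a factor~$Y_n$, so we obtain
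\[
F_j\in(\wp_j^{m_j})_{d+1}\qquad\text{with}\qquad\partial_nF_j=F.
\]
By Lemma~\ref{lem:hermite}, applied to~$\bbV$, there is a form $G\in S_{d+1}$
with $G-F_j\in\wp_j^{m_j+1}$ for all~$j$. Then both
\[
G=F_j+(G-F_j)\qquad\text{and}\qquad F-\partial_nG=\partial_n(F_j-G)
\]
lie in $\wp_j^{m_j}$ for every~$j$, and hence in~$I_\bbW$. Thus we have
$F\in\partial_nG+I_\bbW\subseteq\partial I_\bbW$. The formula for the Hilbert
polynomial now follows from Lemmas~\ref{lem:pres} and~\ref{lem:hermite}.
\end{proof}

The bound on~$d$ was used only to interpolate. When there is nothing to
interpolate, we recover \cite[Prop.~8.1]{KLL1}.

\begin{cor}\label{cor:hyperplane}
If, in addition, the points $P_1,\dots,P_s$ lie in a hyperplane, then we have
$\Omega^{n+1}_{R_\bbW/K}\cong R_\bbY(-n-1)$.
\end{cor}

\begin{proof}
We may assume that the hyperplane is given by $X_n=0$. Then $Y_n=X_n$ at every
point, and each $F_j$ is the unique multiple of~$X_n$ with $\partial_nF_j=F$.
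So we can take $G=F_1=\cdots=F_s$ in every degree and get
$\partial I_\bbW=I_\bbY$.
\end{proof}

\section{Equimultiple Schemes on a Non-Singular Conic}

In this section we let $n=2$ and $s\ge4$, and we assume that $\bbX$ lies on a
non-singular conic with equation $C\in S_2$. Then the partial derivatives
of~$C$ generate~$\fM$, and so $C\in\wp_j\setminus\wp_j^2$ for all~$j$.
We abbreviate $I_k=I_{k\bbX}$, where $I_0=S$.

\begin{defn}
For $k\ge1$, let $Q_1,\dots,Q_{ks}$ be the list $P_1,\dots,P_s$ written $k$
times in a row. Cut it into $q=\lceil ks/2\rceil$ {\bf blocks}
$\{Q_1,Q_2\},\{Q_3,Q_4\},\dots$, the last of which is a single point if $ks$
is odd. A {\bf chord product} of order~$k$ is a product $L_1\cdots L_q$ of
linear forms such that $L_t$ vanishes on the $t$-th block.
\end{defn}

Every point of~$\bbX$ belongs to $k$ blocks, so these products lie in~$I_k$.
The next lemma is an explicit substitute for \cite[Prop.~4.3]{Ca}. Its proof
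uses the familiar device of splitting off the conic (see also
\cite[Section~3]{BH}).

\begin{lem}\label{lem:chords}
For $k\ge1$, the ideal $I_k$ is generated by $CI_{k-1}$ and the chord products
of order~$k$.
\end{lem}

\begin{proof}
Since the conic has a $K$-rational point, it can be parametrized by three
linearly independent binary quadratic forms. This gives a $K$-algebra
homomorphism $\varphi:S\to K[U,V]$ with kernel $\langle C\rangle$ which maps
$S_d$ onto $K[U,V]_{2d}$ for all~$d$. The points $P\in\bbX$ correspond to
pairwise coprime linear forms $\ell_P\in K[U,V]$ such that a form $F\in S$
vanishes at~$P$ if and only if $\ell_P$ divides~$\varphi(F)$.

Let $F\in I_k$ be homogeneous. Then $\ell_P^k$ divides $\varphi(F)$ for all
$P\in\bbX$, whence $\varphi(F)=\ell_{Q_1}\cdots\ell_{Q_{ks}}\,h$ for some
form~$h$. For each block of two points, choose $L_t\in S_1$ with
$\varphi(L_t)=\ell_{Q_{2t-1}}\ell_{Q_{2t}}$. If $ks$ is even, then $h$ has
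even degree and lies in~$\varphi(S)$. If $ks$ is odd, then
$h\in U\varphi(S)+V\varphi(S)$, and we lift $U\ell_{Q_{ks}}$ and
$V\ell_{Q_{ks}}$ to two choices for~$L_q$. In either case, subtracting
multiples of chord products from~$F$ leaves an element of~$I_k$ in the kernel
of~$\varphi$, say~$CG$. The lowest degree in the coordinates $Y_1,Y_2$
at~$P_j$ is additive on products and equals one for~$C$. Hence we get
$G\in I_{k-1}$.
\end{proof}

The following result is \cite[Thm.~9.6]{KLL1}. The identity~\eqref{leibniz}
used for the second inclusion is taken from the original proof.

\begin{thm}\label{thm:conic}
For every $k\ge1$, we have $\partial I_k=\fM I_{k-1}$, and therefore
\[
\Omega^3_{R_{k\bbX}/K}\cong(S/\fM I_{(k-1)\bbX})(-3).
\]
\end{thm}

\begin{proof}
We prove $\partial I_k\subseteq\fM I_{k-1}$ by induction on~$k$. For $k=1$, it
holds because $\bbX$ does not lie on a line. For $k\ge2$, it suffices to
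differentiate the generators given in Lemma~\ref{lem:chords}. If
$F\in I_{k-1}$, then
\[
\partial_i(CF)=F\,\partial_iC+C\,\partial_iF
\in\fM I_{k-1}+C\,\fM I_{k-2}=\fM I_{k-1}.
\]
A partial derivative of a chord product $L_1\cdots L_q$ is a $K$-linear
combination of the products $\prod_{u\ne t}L_u$. Given~$t$, choose an adjacent
index $t'\in\{1,\dots,q\}$. The blocks $t$ and~$t'$ consist of at most four
consecutive entries of the list, and these are distinct points because
$s\ge4$. So every point of~$\bbX$ lies in at least $k-1$ of the other blocks,
and we get $\prod_{u\ne t}L_u\in L_{t'}I_{k-1}\subseteq\fM I_{k-1}$.

For the reverse inclusion, we show $C^a\,\fM I_{k-1-a}\subseteq\partial I_k$
by descending induction on $a=k-1,\dots,0$. For $F\in I_{k-1-a}$, we have
$C^{a+1}F\in I_k$ and
\begin{equation}\label{leibniz}
(a+1)\,C^aF\,\partial_iC=\partial_i(C^{a+1}F)-C^{a+1}\partial_iF .
\end{equation}
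As the forms $\partial_iC$ generate~$\fM$, we only have to check that
$C^{a+1}\partial_iF\in\partial I_k$. If $a=k-1$, it is enough to consider
$F=1$, and this term is zero. If $a<k-1$, it lies in $C^{a+1}\fM I_{k-2-a}$ by
the first part, and hence in $\partial I_k$ by the inductive hypothesis.
The case $a=0$ and Lemma~\ref{lem:pres} finish the proof.
\end{proof}

\end{document}
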